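\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\tn}{|\mspace{-1mu}|\mspace{-1mu}|}
\newcommand{\nb}{\bar n}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Pollution Free Cut Isogeometric Analysis for the Helmholtz Equation Down to Two Points per Wavelength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the resolution that a spline Galerkin method needs in order to solve high frequency scattering problems without pollution. We consider the Helmholtz equation with a smooth refractive index outside a smooth sound-soft obstacle, under the usual assumption that the solution operator is polynomially bounded in the wavenumber $k$. The discrete space consists of B-splines of degree proportional to $\log k$ on a uniform grid, and the Dirichlet condition is imposed by a least squares stabilized Nitsche method. For every fixed resolution above two grid points per shortest wavelength, we prove that the method is quasi-optimal uniformly as $k\to\infty$, and that it computes plane wave scattering with an error below any prescribed power of $1/k$. The number two is sharp. Earlier pollution free results require a sufficiently large, unspecified number of unknowns per wavelength. The proof combines a G{\aa}rding inequality in which the boundary terms consume none of the gradient energy with a nearly band-limited extension of Helmholtz solutions into the obstacle.
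\end{abstract}

\section{Introduction}

\paragraph{Earlier Work.} A Galerkin method for the Helmholtz equation is called pollution free if it remains quasi-optimal, uniformly as the wavenumber $k$ grows, with a fixed number of unknowns per wavelength. In more than one dimension this cannot be achieved with a fixed stencil \cite{BaSa97}. The results on how many unknowns are needed fall into three groups:
\begin{itemize}
\item Melenk and Sauter \cite{MeSa10,MeSa11} proved that the $hp$ finite element method is pollution free if $kh/p\le c_1$ and $p\ge c_2\log k$. This has been extended to smooth coefficients \cite{LaSpWu22}, to variable coefficients outside analytic obstacles \cite{GLSW23}, and to piecewise analytic media \cite{BeChMe25}. The constant $c_1$ must be small enough for a duality argument to close, and it is not quantified.
\item Dispersion analysis gives explicit numbers for constant coefficients on infinite uniform grids. It points to $\pi$ unknowns per wavelength for continuous elements of high degree \cite{Ai04}, and to better performance for smooth splines \cite{HuReSa08}. On an interval, such splines approximate well down to the sampling limit of two points per wavelength \cite{SaMaSp19}.
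\item Other methods use bases adapted to the problem. Multiscale bases remove pollution, again under a resolution condition with an unspecified constant \cite{Pe17}. Coherent states need fewer unknowns for special right hand sides when there is no obstacle \cite{ChDoIn24}. So do boundary elements when the medium is homogeneous \cite{GaSp23}.
\end{itemize}
This leaves the question whether a volume method can be pollution free close to the sampling limit when there is a curved obstacle and a variable medium. To our knowledge, no explicit number of unknowns per wavelength has been proved sufficient in that setting.

\paragraph{New Contributions.} We answer the question affirmatively. Let $\nb$ be the maximum of the refractive index and let $0<\varepsilon<1$. We show that B-splines of degree $p$ on a uniform grid of size $h$ give a pollution free method if
\[
\nb kh\le(1-\varepsilon)\pi,\qquad p\ge C\varepsilon^{-1}\log k ,
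\]
see Theorem~\ref{thm:main}. The first condition asks for $2/(1-\varepsilon)$ points per shortest wavelength, and Proposition~\ref{prop:sharp} shows that $\varepsilon=0$ is impossible. The obstacle only has to be $C^\infty$, and it may cut the grid in any way.

The boundary condition is imposed using the idea of Elfverson, Larson and Larsson \cite{ElLaLa19}, see also \cite{LKRL22}. For the Poisson problem they add to Nitsche's method a least squares residual near the boundary and a penalty on the tangential gradient. Green's formula then replaces the inverse inequality, and the form is coercive on all of $H^2$. Related Ritz--least squares functionals go back to Bramble and Nitsche \cite{BrNi73}. This idea suits our problem because the degree must grow with $k$, and stability based on inverse inequalities depends on the degree, cf.\ \cite{BHLL26}. We use Green's formula as an identity rather than as a bound. The boundary terms then leave the symbol $|\xi|^2-k^2n^2$ intact, so that only frequencies up to just above the local wavenumber have to be controlled by duality. The duality argument is that of Schatz \cite{Sc74}, with a frequency splitting as in \cite{MeSa10} and a smoothing operator in the G{\aa}rding inequality as in \cite{GaSp25}.

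The main new tool is Theorem~\ref{thm:band}. Up to an error of order $k^{-M}$, it represents a Helmholtz solution as the restriction of a function whose bandwidth is arbitrarily close to $\nb k$. Standard extension operators do not give this. We construct the extension with a one-sided filter, in the spirit of the classical prediction of band-limited signals from their past.

\paragraph{Outline.} Section~\ref{sec:method} states the problem and the method. Section~\ref{sec:error} contains the stability, approximation and error estimates. Section~\ref{sec:sharp} shows that the resolution condition is sharp, and Section~\ref{sec:concl} gives conclusions.

\section{The Model Problem and Method}\label{sec:method}

\subsection{The Scattering Problem}

Let $d\in\{2,3\}$. Let $O\subset\IR^d$ be a bounded open set, possibly empty, with $C^\infty$ boundary $\Gamma$ and connected exterior $\Omega_+=\IR^d\setminus\overline O$. Let $n\in C^\infty(\IR^d)$ be positive, and assume that the ball $B_R$ contains $\overline O$ and $\supp(n-1)$. We set
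\[
\Omega=B_R\cap\Omega_+,\quad \Omega_j=B_{R+j}\cap\Omega_+,\quad \Gamma_R=\partial B_R,\quad
\nb=\max_{\overline\Omega}n,\quad L=-\Delta-k^2n^2 .
\]
Let $\nu$ be the outward normal of $\Omega$ and $\mcT$ the outgoing Dirichlet-to-Neumann map on $\Gamma_R$. Given $f\in L^2(\Omega)$ and $g\in H^{1/2}(\Gamma_R)$, we seek $u$ such that
\begin{equation}\label{eq:problem}
Lu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma,\qquad \partial_\nu u-\mcT u=g\ \text{ on }\Gamma_R .
\end{equation}
There is a unique solution, and it belongs to $V=H^2(\Omega)$. For an incident plane wave $u^I=e^{ik\omega\cdot x}$, $|\omega|=1$, the total field solves \eqref{eq:problem} with $f=0$ and $g=\partial_\nu u^I-\mcT u^I$.

We consider wavenumbers in a set $\mcK\subset[1,\infty)$ on which the solution operator is polynomially bounded. That is, there are $C_0,M_0\ge0$ such that, for $k\in\mcK$ and $F\in L^2(\Omega_2)$ extended by zero, the outgoing solution of $Lz=F$ in $\Omega_+$, $z=0$ on $\Gamma$, satisfies
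\begin{equation}\label{eq:poly}
\|z\|_{\Omega_2}\le C_0k^{M_0}\|F\|_{\Omega_2}.
\end{equation}
For nontrapping problems one may take $\mcK=[1,\infty)$. For any $O$ and $n$, one may take a set $\mcK$ whose complement in $[1,\infty)$ has arbitrarily small measure \cite[Theorem~1.1]{LaSpWu21}.

We write $(\cdot,\cdot)_X$ and $\|\cdot\|_X$ for the complex $L^2$ product and norm on $X$, and $\|v\|_{1,k}^2=\|\nabla v\|_\Omega^2+k^2\|v\|_\Omega^2$. Constants $c$, $C$ and $k_0$ are positive. They may depend on $O$, $n$, $R$, $C_0$, $M_0$ and on parameters fixed in the statement at hand, but never on $k$, $h$, $p$, the data, or the position of the grid.

For $v\in H^1(\Omega)$, let $Ev$ equal $v$ in $\Omega$, zero in $O$, and the outgoing solution of $Lw=0$ with trace $v|_{\Gamma_R}$ outside $B_R$. We use two known bounds,
\begin{equation}\label{eq:dtn}
|\langle\mcT v,w\rangle_{\Gamma_R}|\le C\|v\|_{1,k}\|w\|_{1,k},\qquad
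\|Ev\|_{B_{R+2}\setminus B_R}\le C\|v\|_{\Gamma_R}.
\end{equation}
The first follows from \cite[Lemma~3.3]{MeSa10}. The second follows by separation of variables, since the modulus of a Hankel function of real order decreases on $(0,\infty)$, see \cite[\S13.74]{Wa44}.

\subsection{The B-Spline Spaces}

\paragraph{Definitions.}
\begin{itemize}
\item For $p\ge2$, let $N_p$ be the convolution of $p+1$ copies of the indicator function of $[0,1]$. The B-splines on the grid $h\IZ^d$ are $\prod_{i=1}^dN_p(x_i/h-j_i)$, $j\in\IZ^d$.
\item Let $V_h$ be the span of their restrictions to $\Omega$. The B-splines are $C^{p-1}$, so $V_h\subset V$.
\item Given $0<\varepsilon<1$ and $M\ge0$, the \emph{resolution condition of order $M$} is
\begin{equation}\label{eq:res}
\nb kh\le(1-\varepsilon)\pi,\qquad p\ge2+2(M+2d+4)\,\varepsilon^{-1}\log k .
\end{equation}
\end{itemize}

\begin{rem}
Only B-splines whose support meets $\Omega$ contribute to $V_h$. With the largest $h$ and the smallest $p$ allowed by \eqref{eq:res}, we therefore have
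\[
\dim V_h\le(1+o(1))\,|\Omega|\Big(\frac{\nb k}{(1-\varepsilon)\pi}\Big)^d\qquad\text{as }k\to\infty .
\]
Apart from the coupling through $\mcT$, each row of the system matrix has $O(\log^dk)$ nonzero entries.
\end{rem}

\subsection{The Finite Element Method}

\paragraph{Method.} Find $u_h\in V_h$ such that
\begin{equation}\label{eq:method}
A_h(u_h,v)=l_h(v)\qquad\text{for all }v\in V_h .
\end{equation}

\paragraph{Forms.} We define
\begin{align}
A_h(v,w)&=a(v,w)-(\partial_\nu v,w)_\Gamma-(v,\partial_\nu w)_\Gamma+\delta^2(Lv,Lw)_U+\beta\, b_h(v,w),\\
a(v,w)&=a_0(v,w)-\langle\mcT v,w\rangle_{\Gamma_R},\\
a_0(v,w)&=(\nabla v,\nabla w)_\Omega-k^2(n^2v,w)_\Omega,\\
b_h(v,w)&=\delta^{-1}(v,w)_\Gamma+\delta(\nabla_Tv,\nabla_Tw)_\Gamma,\\
l_h(w)&=(f,w)_\Omega+(g,w)_{\Gamma_R}+\delta^2(f,Lw)_U .
\end{align}
The notation is as follows:
\begin{itemize}
\item $\nabla_T$ is the tangential gradient on $\Gamma$.
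\item $\delta=1/(4\nb k)$, and $\beta\ge5$ is fixed. Neither depends on $h$, $p$, $\varepsilon$ or the cut.
\item $U$ is any measurable subset of $\Omega$ that contains $U_\delta=\{x\in\Omega:\dist(x,\Gamma)<\delta\}$. One choice is the part of $\Omega$ covered by the cells that meet $U_\delta$.
\end{itemize}

\paragraph{Galerkin Orthogonality.} Green's formula and \eqref{eq:problem} give $A_h(u,w)=l_h(w)$ for all $w\in V$. Hence
\begin{equation}\label{eq:galort}
A_h(u-u_h,v)=0\qquad\text{for all }v\in V_h .
\end{equation}

\section{Error Estimates}\label{sec:error}

\subsection{Properties of $\boldsymbol{A_h}$}

\paragraph{Norms.} Let $\|v\|_b^2=b_h(v,v)$ and
\begin{equation}
\tn v\tn^2=\|v\|_{1,k}^2+\delta^2\|Lv\|_U^2+\|v\|_b^2 .
\end{equation}
By the multiplicative trace inequality,
\begin{equation}\label{eq:normbound}
\tn v\tn\le C\big(k\|v\|_\Omega+\|\nabla v\|_\Omega+k^{-1}\|\nabla^2v\|_\Omega\big)\le Ck\|v\|_{H^2(\Omega)} .
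\end{equation}

\paragraph{Technical Lemmas.} For large $k$, every $x\in U_\delta$ has a unique closest point $x_\Gamma\in\Gamma$. As in \cite{ElLaLa19}, we lift boundary values by setting
\[
\ell v(x)=\big(1-\dist(x,\Gamma)/\delta\big)\,v(x_\Gamma)\ \text{ in }U_\delta,\qquad \ell v=0\ \text{ elsewhere}.
\]

\begin{lem}[Lifting]\label{lem:lift}
For $k\ge k_0$ and $v,w\in V$, the function $\ell v$ belongs to $H^1(\Omega)$ and equals $v$ on $\Gamma$. Moreover,
\begin{gather}
\|\ell v\|_\Omega\le\delta\|v\|_b,\qquad \|\nabla\ell v\|_\Omega^2\le2\|v\|_b^2,\label{eq:lift}\\
(\partial_\nu v,w)_\Gamma=a_0(v,\ell w)-(Lv,\ell w)_U .\label{eq:green}
\end{gather}
\end{lem}

\begin{proof}
In normal coordinates, the metric on $U_\delta$ differs from the product metric on $\Gamma\times(0,\delta)$ by a factor $1+O(\delta)$. Integrating in the normal direction gives
\[
\|\ell v\|_\Omega^2\le(1+C\delta)\tfrac\delta3\|v\|_\Gamma^2,\qquad
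\|\nabla\ell v\|_\Omega^2\le(1+C\delta)\big(\delta^{-1}\|v\|_\Gamma^2+\tfrac\delta3\|\nabla_Tv\|_\Gamma^2\big),
\]
and \eqref{eq:lift} follows for small $\delta$. The identity \eqref{eq:green} is Green's formula for $v$ and $\ell w$.
\end{proof}

\begin{lem}[Continuity]\label{lem:cont}
For $k\ge k_0$ and $v,w\in V$ we have $|A_h(v,w)|\le C\tn v\tn\,\tn w\tn$.
\end{lem}

\begin{proof}
The two flux terms are bounded by \eqref{eq:green} and \eqref{eq:lift}, and the term with $\mcT$ by \eqref{eq:dtn}. The others are bounded by the Cauchy--Schwarz inequality.
\end{proof}

Next we define an operator that measures the low frequency content of a function. We say that $Z\in L^2(\IR^d)$ has \emph{bandwidth} $K$ if its Fourier transform is supported in $\{|\xi|\le K\}$.

Fix a real function $\rho\in C_c^\infty(B_{R+2})$ with $0\le\rho\le1$ and $\rho=1$ on $B_{R+1}$. Given $\kappa\in(1,\sqrt2]$, fix finitely many real functions $\phi_j\in C_c^\infty(\IR^d)$ with $\sum_j\phi_j^2=1$ near $\overline B_{R+2}$, and with supports so small that
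\[
\max_{\supp\phi_j}n\le\sqrt\kappa\,n_j,\qquad\text{where } n_j=\min_{\supp\phi_j}n .
\]
Let $S_j$ be the orthogonal projection onto the functions of bandwidth $\kappa n_jk$, and set
\begin{equation}
Sv=\big(S_j(\phi_j\rho Ev)\big)_j,\qquad \|Sv\|^2=\sum_j\|S_j(\phi_j\rho Ev)\|_{\IR^d}^2\le\|\rho Ev\|_{\IR^d}^2 .
\end{equation}

\begin{lem}[G{\aa}rding Inequality]\label{lem:garding}
Let $\kappa\in(1,\sqrt2]$. For $k\ge k_0$, $v\in V$ and $v_0=v-\ell v$,
\begin{equation}\label{eq:garding}
\re A_h(v,v)\ge c\|v_0\|_{1,k}^2+\tfrac12\delta^2\|Lv\|_U^2+\|v\|_b^2-2\nb^2k^2\|Sv_0\|^2 .
\end{equation}
\end{lem}

\begin{proof}
The form $a_0$ is Hermitian and $\ell v$ vanishes near $\Gamma_R$. Inserting \eqref{eq:green} and completing the square gives the identity
\[
\re A_h(v,v)=\re a(v_0,v_0)-a_0(\ell v,\ell v)+2\re(Lv,\ell v)_U+\delta^2\|Lv\|_U^2+\beta\|v\|_b^2 .
\]
By \eqref{eq:lift}, $a_0(\ell v,\ell v)\le2\|v\|_b^2$ and $2|(Lv,\ell v)_U|\le\frac12\delta^2\|Lv\|_U^2+2\|v\|_b^2$. Since $\beta\ge5$,
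\begin{equation}\label{eq:g1}
\re A_h(v,v)\ge\re a(v_0,v_0)+\tfrac12\delta^2\|Lv\|_U^2+\|v\|_b^2 .
\end{equation}

Let $w=\rho Ev_0$. It belongs to $H^1(\IR^d)$ because $v_0=0$ on $\Gamma$. Testing the equation $L(Ev_0)=0$ outside $B_R$ with $\rho^2Ev_0$ and taking real parts, we obtain
\begin{equation}\label{eq:g2}
\re a(v_0,v_0)=\|\nabla w\|_{\IR^d}^2-k^2\|nw\|_{\IR^d}^2-\|(Ev_0)\nabla\rho\|_{\IR^d}^2 .
\end{equation}
By \eqref{eq:dtn} and the trace inequality, the last norm squared is at most $C\|v_0\|_{\Gamma_R}^2\le Ck^{-1}\|v_0\|_{1,k}^2$.

Put $w_j=\phi_jw$, $K_j=\sqrt\kappa\,n_jk$ and $c_0=(\kappa-1)/(\kappa+1)$. We have $kn\le K_j$ on $\supp\phi_j$, and $|\xi|^2-K_j^2\ge c_0(|\xi|^2+K_j^2)$ for $|\xi|\ge\kappa n_jk$. Plancherel's theorem therefore gives, with all norms taken over $\IR^d$,
\[
\|\nabla w_j\|^2-k^2\|nw_j\|^2\ge c_0\big(\|\nabla w_j\|^2+K_j^2\|w_j\|^2\big)-(1+c_0)K_j^2\|S_jw_j\|^2 .
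\]
If $w_j\ne0$ then $n_j\le\nb$, so that $(1+c_0)K_j^2\le\kappa^2\nb^2k^2\le2\nb^2k^2$. We sum over $j$ and use $\sum_j\|\nabla w_j\|^2=\|\nabla w\|^2+\sum_j\|w\nabla\phi_j\|^2$ to get
\[
\|\nabla w\|^2-k^2\|nw\|^2\ge c\big(\|\nabla w\|^2+k^2\|w\|^2\big)-C\|w\|^2-2\nb^2k^2\|Sv_0\|^2 .
\]
Since $w=v_0$ in $\Omega$, this estimate, \eqref{eq:g1} and \eqref{eq:g2} prove the lemma for large $k$.
\end{proof}

\subsection{Interpolation Error Estimates}

We first approximate band-limited functions by splines, using the classical aliasing computation of cardinal spline theory \cite{Sc73}.

\begin{lem}[Splines]\label{lem:spline}
Let $Z$ have bandwidth $K\ge1$, and assume that $q=Kh/\pi<1$. Then there is $Z_h\in V_h$ with
\[
\|Z-Z_h\|_{H^2(\Omega)}\le CK^2q^{\,p-1}\|Z\|_{\IR^d} .
\]
\end{lem}

\begin{proof}
Let $B(\xi)=\prod_j\big((1-e^{-ih\xi_j})/(ih\xi_j)\big)^{p+1}$, which has no zeros in the cube $[-\pi/h,\pi/h]^d$. Define $\widehat Z_h$ as $B$ times the periodic extension of $\widehat Z/B$ from this cube. Then $Z_h$ is a linear combination of the B-splines, and $\widehat Z_h=\widehat Z$ in the cube. For $\xi$ in the cube and $m\in\IZ^d\setminus\{0\}$,
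\[
\widehat Z_h(\xi+2\pi m/h)=\widehat Z(\xi)\prod_{j:\,m_j\ne0}\Big(\frac{h\xi_j}{h\xi_j+2\pi m_j}\Big)^{p+1}.
\]
For $|\xi|\le K$, the product is bounded in modulus by $q^{p+1}\prod_j\max(1,|m_j|)^{-3}$, and $|\xi+2\pi m/h|\le C|m|K/q$. The sum $\sum_m|m|^4\prod_j\max(1,|m_j|)^{-6}$ is finite, so Plancherel's theorem gives the estimate on $\IR^d$.
\end{proof}

The next theorem shows that Helmholtz solutions are nearly band-limited up to the boundary.

\begin{thm}[Band-Limited Extension]\label{thm:band}
Let $0<\sigma\le1$ and $M\ge0$. There is $\kappa\in(1,\sqrt2]$ such that the following holds for every fixed $\phi\in C_c^\infty(\IR^d)$ and all $k\ge k_0$. Let $F_0$ have bandwidth $\kappa k\min_{\supp\phi}n$, and let $z\in H^1(\Omega_1)$ satisfy
\begin{equation}\label{eq:z}
Lz=\phi F_0\ \text{ in }\Omega_1,\qquad z=0\ \text{ on }\Gamma .
\end{equation}
Set $\mcN=\|z\|_{\Omega_1}+\|F_0\|_{\IR^d}$. Then there is a function $Z$ of bandwidth $(1+4\sigma)\nb k$ such that
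\[
\|z-Z\|_{H^2(\Omega)}\le Ck^{-M}\mcN,\qquad \|Z\|_{\IR^d}\le Ck^{2d+1}\mcN .
\]
\end{thm}

\begin{proof}
We may assume that $\mcN=1$. Define
\begin{equation}\label{eq:params}
s=M+d+2,\qquad A=2^{1/(10(s+d))},\qquad \tau=\sigma(1-1/A),\qquad \kappa^2=1+\tau^2/2 ,
\end{equation}
and note that $0<\tau<\sigma$.

\paragraph{Step 1: Localization.} Take a smooth partition of unity on $\overline\Omega$ with at most $Ck^d$ members. Each member is supported in a closed ball of radius $k^{-3/4}$ that meets $\overline\Omega$, and its derivatives of order $m$ are bounded by $C_mk^{3m/4}$. It suffices to find, for each member $\theta_0$, a function $Z_0$ of bandwidth $(1+4\sigma)\nb k$ with
\begin{equation}\label{eq:goal}
\|\theta_0z-Z_0\|_{H^2(\Omega)}\le Ck^{2-s},\qquad\|Z_0\|_{\IR^d}\le Ck^{d+1}.
\end{equation}
We call the ball a \emph{boundary patch} if it meets $\Gamma$, and then choose a point $x_0\in\Gamma$ in it. Otherwise we call it an \emph{interior patch} and choose a point $x_0\in\overline\Omega$ in it.

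Dilate the variables by the factor $K=kn(x_0)$, keeping the names of all functions and sets. The patch now has radius $\Lambda=Kk^{-3/4}$, which is comparable to $k^{1/4}$, and \eqref{eq:z} becomes
\[
Pz=F+\mu z,\qquad P=\Delta+1,\quad F=-K^{-2}\phi F_0,\quad \mu=1-n^2/n(x_0)^2 .
\]
Within distance $10\Lambda$ of $x_0$ we have $|\partial^\alpha\mu|\le C_\alpha k^{-3/4}\Lambda^{-|\alpha|}$. Since $F_0$ is band-limited, every Sobolev norm of $F$ is at most $Ck^{d/2}$. The dilated boundary and coefficients are uniformly smooth. Local elliptic estimates on unit balls therefore give
\begin{equation}\label{eq:tempered}
|\partial^\alpha z|\le C_\alpha k^{d/2}\qquad\text{for all }\alpha
\end{equation}
in the part of $\overline\Omega_+$ within distance $10\Lambda$ of $x_0$. The exponent of $k$ does not depend on $\alpha$.

For a boundary patch, $\Gamma$ deviates from its tangent plane at $x_0$ by $O(\Lambda^2/k)=O(k^{-1/2})$ near the patch. Shifting this plane by that amount toward the obstacle, we obtain Cartesian coordinates $(x',y)$ with the following property. In the cylinder $\mcC=\{|x'|<4\Lambda,\ |y|<4\Lambda\}$, the set $\Omega_+$ is given by $y>\gamma(x')$, where
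\begin{equation}\label{eq:gamma}
\gamma\ge0,\qquad|\partial^\alpha\gamma|\le C_\alpha k^{-1/2}\Lambda^{-|\alpha|}\quad\text{for all }\alpha .
\end{equation}
We extend $z$ to $\mcC$ by Seeley's reflection \cite{Se64} in the variable $y-\gamma(x')$, which preserves \eqref{eq:tempered}, and we set $\IH=\{y>0\}$. For an interior patch, we let $\mcC$ be the patch itself and set $\IH=\IR^d$.

We call a smooth function $\theta$ \emph{slow} if it is supported in $\mcC$ and $|\partial^\alpha\theta|\le C_\alpha\Lambda^{-|\alpha|}$ for all $\alpha$. We write $v=O(k^{-t})$ on a set $X$ if $\|v\|_{H^m(X)}\le C_mk^{-t}$ for every $m$, and we call $v$ \emph{negligible} on $X$ if this holds for every $t$. The constants may depend on the bounds for the slow functions involved, but not on the patch. For every slow $\theta$ we have the following three facts.
\begin{itemize}
\item[(a)] $\theta z=O(k^d)$ and $\theta F=O(k^d)$ on $\IR^d$.
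\item[(b)] Let $W$ have bandwidth $r$, and let $r'>r$, with $r$ and $r'$ fixed. If $\|W\|_{\IR^d}$ is bounded by a power of $k$, then the part of $\theta W$ with frequencies $|\xi|>r'$ is negligible on $\IR^d$. This follows from Young's convolution inequality and the bound $|\widehat\theta(\xi)|\le C_m\Lambda^d(1+\Lambda|\xi|)^{-m}$.

In particular, the part of $\theta F$ with $|\xi|^2>1+\tau^2$ is negligible. Indeed, $\theta\phi$ is slow, and unless it vanishes the dilated $F_0$ has bandwidth $\kappa(1+O(k^{-3/4}))$.
\item[(c)] There are slow functions $\theta_\alpha$, and a function $r_\theta$ that is negligible on $\IH$, such that
\begin{equation}\label{eq:comm}
P(\theta z)=\theta F+r_\theta+k^{-1/4}\sum_{|\alpha|\le1}\partial^\alpha(\theta_\alpha z).
\end{equation}
The last term stands for $2\nabla\cdot(z\nabla\theta)-z\Delta\theta+\mu\theta z$, and $r_\theta=\theta(Pz-F-\mu z)$. For an interior patch, $r_\theta=0$. For a boundary patch, $r_\theta$ vanishes for $y\ge\gamma$ and all its derivatives are bounded by $C_\alpha k^{d/2}$. Since $\gamma\le Ck^{-1/2}$, Taylor's theorem shows that it is negligible for $y>0$.
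\end{itemize}

\paragraph{Step 2: The Elliptic Frequencies.} For a boundary patch, let $\xi=(\xi',\eta)$ be dual to $(x',y)$, and let $\Pi$ be the Fourier projection onto $|\xi'|^2>1+\tau^2$. It acts in $x'$ only, and hence also on functions defined on $\IH$. For an interior patch, let $\Pi$ be the projection onto $|\xi|^2>1+\tau^2$. We claim that
\begin{equation}\label{eq:claim1}
\Pi(\theta z)\text{ is negligible on }\IH\text{ for every slow }\theta .
\end{equation}
Suppose that $\Pi(\theta z)=O(k^{-t})$ on $\IH$ for every slow $\theta$. By (a), this holds for $t=-d$. Let $v=\Pi(\theta z)$. Applying $\Pi$ to \eqref{eq:comm} and using (b), we get $Pv=O(k^{-t-1/4})$ on $\IH$. For an interior patch, division by the symbol $1-|\xi|^2$ gives $v=O(k^{-t-1/4})$.

For a boundary patch, we expand the boundary condition $z(x',\gamma(x'))=0$ in $y$:
\[
z(x',0)=-\sum_{j=1}^m\frac{\gamma^j}{j!}\,\partial_y^jz(x',0)+\gamma^{m+1}\varrho_m(x') .
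\]
By \eqref{eq:tempered} and \eqref{eq:gamma}, all derivatives of $\varrho_m$ are bounded by $C_{m,\alpha}k^{d/2}$. We multiply by $\theta(x',0)$ and apply $\Pi$. For $j\ge1$ the function $k^{1/2}\theta\gamma^j$ is slow, and the product of a slow function with $\partial_y^jz$ is a sum of derivatives of products of slow functions with $z$. Taking $m$ large, and using the induction hypothesis and the trace theorem, we obtain $v(\cdot,0)=O(k^{-t-1/2})$ on $\IR^{d-1}$.

On the range of $\Pi$ we have $|\xi'|^2-1\ge c(1+|\xi'|^2)$. The Fourier transform in $x'$ then gives the usual estimate for a coercive Dirichlet problem,
\[
\|v\|_{H^{m+2}(\IH)}\le C_m\big(\|Pv\|_{H^m(\IH)}+\|v(\cdot,0)\|_{H^{m+2}(\IR^{d-1})}\big),\qquad m\ge0 .
\]
Thus $v=O(k^{-t-1/4})$ in this case too, and \eqref{eq:claim1} follows by induction.

For an interior patch we now take $Z_0=(I-\Pi)(\theta_0z)$. After undoing the dilation, it satisfies \eqref{eq:goal}. From here on we consider a boundary patch.

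\paragraph{Step 3: A One-Sided Filter.} For $|\xi'|^2\le1+\tau^2$ and $\eta\in\IR$, define
\[
P(\xi)=1-|\xi'|^2-\eta^2,\qquad Y(\xi)=\sigma(\tau-i\eta),\qquad G=\frac{Y}{P+Y} .
\]
With $\zeta=-i\eta$ we have
\[
P+Y=\zeta^2+\sigma\zeta+(\sigma\tau+1-|\xi'|^2).
\]
The constant term is at least $\tau(\sigma-\tau)>0$, so both roots satisfy $\re\zeta<0$. Hence $G$ and $(P+Y)^{-1}$ are holomorphic in $\eta$, and decay, in the closed upper half plane.

Since $P\ge-(\tau^2+\eta^2)$, we have
\[
\re\frac1G=1+\frac{\tau P}{\sigma(\tau^2+\eta^2)}\ge1-\frac\tau\sigma=\frac1A .
\]
Therefore $|G|\le A$ and $|P+Y|^{-1}\le A/(\sigma\tau)$. If $|\xi|\ge1+3\sigma$, then $|P|\ge3\sigma(|\xi|+1)\ge3|Y|$, and so $|G|\le1/2$.

Let $J=\lceil(s+d)\log_2k\rceil$. Let $Q_0$ and $Q_1$ be the Fourier multipliers with symbols
\[
G^J\qquad\text{and}\qquad\frac1{P+Y}\sum_{j=0}^{J-1}G^j
\]
for $|\xi'|^2\le1+\tau^2$, and with symbol zero otherwise. Since $1-G=P/(P+Y)$,
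\begin{equation}\label{eq:partition}
I=\Pi+Q_0+Q_1P .
\end{equation}
By \eqref{eq:params} we have $A^J\le2k^{1/10}$. Hence both symbols are bounded by $Ck^{1/8}$. The symbol of $Q_0$ is bounded by $2^{-J}\le k^{-s-d}$ for $|\xi|\ge1+3\sigma$.

By holomorphy in $\eta$, the kernel of $Q_1$ is supported in $y\le0$. The restriction of $Q_1v$ to $\IH$ thus depends only on the restriction of $v$ to $\IH$. Since $Q_1$ commutes with derivatives,
\begin{equation}\label{eq:onesided}
\|Q_1v\|_{H^m(\IH)}\le Ck^{1/8}\|v\|_{H^m(\IH)}\qquad\text{for }v\in H^m(\IR^d),\ m\ge0 .
\end{equation}

\paragraph{Step 4: The Extension.} We prove the following by induction on $j\ge0$. For every slow $\theta$ there is $W$ of bandwidth $1+3\sigma$ such that
\begin{equation}\label{eq:claim2}
\|W\|_{\IR^d}\le Ck^{d+1},\qquad\theta z-W=O(k^{d-j/8}+k^{-s})\ \text{ on }\IH .
\end{equation}
For $j=0$ we take $W=0$. Assume the statement for $j$. By \eqref{eq:partition} and \eqref{eq:comm},
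\[
\theta z=\Pi(\theta z)+Q_1r_\theta+\big[Q_0(\theta z)+Q_1(\theta F)\big]+k^{-1/4}\sum_{|\alpha|\le1}Q_1\partial^\alpha(\theta_\alpha z).
\]
The first two terms are negligible on $\IH$, by \eqref{eq:claim1}, (c) and \eqref{eq:onesided}. Let $W'$ be the part of the bracket with $|\xi|\le1+3\sigma$. Then $\|W'\|_{\IR^d}\le Ck^{d+1/8}$. The rest of the bracket is $O(k^{-s})$ on $\IR^d$, by (a), (b) and the bounds on the symbols.

Let $W_\alpha$ be the function given by the induction hypothesis for $\theta_\alpha$, and set
\[
W=W'+k^{-1/4}\sum_{|\alpha|\le1}Q_1\partial^\alpha W_\alpha .
\]
This function has the required bandwidth and norm. By \eqref{eq:onesided}, the errors $\theta_\alpha z-W_\alpha$ enter $\theta z-W$ with a factor $Ck^{-1/8}$. This proves \eqref{eq:claim2} for $j+1$.

\paragraph{Step 5: Return to the Domain.} We apply \eqref{eq:claim2} with $\theta=\theta_0$ and a fixed $j\ge8(s+d)$. Let $\theta_1$ be a slow function that equals one on $\supp\theta_0$. Then $\theta_0z-\theta_1W=\theta_1(\theta_0z-W)$ is $O(k^{-s})$ on $\IH$. It is supported in $\mcC$, and $\Omega\cap\mcC\subset\IH$, so it is also $O(k^{-s})$ on $\Omega$.

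Let $Z_0$ be the part of $\theta_1W$ with $|\xi|\le1+4\sigma$. By (b), $\theta_1W-Z_0$ is negligible on $\IR^d$. Undoing the dilation multiplies the bandwidth by $K\le\nb k$ and the $H^2$ error by at most $Ck^2$. This proves \eqref{eq:goal}.
\end{proof}

\begin{lem}[Interpolation]\label{lem:interp}
Let $0<\varepsilon<1$ and $M\ge0$, and let $\kappa$ be given by Theorem~\ref{thm:band} with $\sigma=\varepsilon/8$ and exponent $M+1$. If \eqref{eq:res} holds and $k\ge k_0$, then every $z$ as in that theorem satisfies
\begin{equation}\label{eq:interp}
\inf_{v\in V_h}\tn z-v\tn\le Ck^{-M}\mcN .
\end{equation}
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:spline} to the function $Z$ of Theorem~\ref{thm:band}. Here $q\le(1+\varepsilon/2)(1-\varepsilon)\le1-\varepsilon/2$, so \eqref{eq:res} gives $q^{p-1}\le k^{-(M+2d+4)}$. Hence $\|z-Z_h\|_{H^2(\Omega)}\le Ck^{-M-1}\mcN$, and the claim follows from \eqref{eq:normbound}.
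\end{proof}

\subsection{Error Estimates}

\begin{thm}\label{thm:main}
Let $0<\varepsilon<1$ and assume \eqref{eq:poly}. There are $k_0$ and $C$ such that the following holds whenever $k\in\mcK$, $k\ge k_0$, and $h$ and $p$ satisfy \eqref{eq:res} with $M=M_0+2$. The problem \eqref{eq:method} has a unique solution, and for all $f$ and $g$,
\begin{equation}\label{eq:quasi}
\tn u-u_h\tn\le C\inf_{v\in V_h}\tn u-v\tn .
\end{equation}
If $u$ is the total field for an incident plane wave and \eqref{eq:res} holds for some $M\ge M_0+2$, then, with constants that also depend on $M$,
\begin{equation}\label{eq:plane}
\|u-u_h\|_{1,k}\le Ck^{M_0+1-M}.
\end{equation}
\end{thm}

\begin{proof}
Take $\kappa$ from Lemma~\ref{lem:interp} with $M=M_0+2$, and use it to define $S$. Let $e\in V$ be any function with $A_h(e,v)=0$ for all $v\in V_h$. We first show that
\begin{equation}\label{eq:coercive}
\re A_h(e,e)\ge c\tn e\tn^2 .
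\end{equation}

\paragraph{Duality.} Set $\psi_j=S_j(\phi_j\rho Ee)$ and $F=\rho\sum_j\phi_j\psi_j$. Then
\[
\|Se\|^2=(Ee,F)_{\Omega_+},\qquad\|F\|_{\IR^d}\le\|Se\| .
\]
Let $z_j$ solve $Lz_j=\rho\phi_j\psi_j$ in $\Omega_+$, with $z_j=0$ on $\Gamma$ and $\overline z_j$ outgoing, and let $z=\sum_jz_j$. By \eqref{eq:poly}, $\|z_j\|_{\Omega_1}\le Ck^{M_0}\|Se\|$. Since $\rho=1$ on $\Omega_1$, each $z_j$ satisfies \eqref{eq:z} with $\phi=\phi_j$ and $F_0=\psi_j$. Lemma~\ref{lem:interp} therefore provides $z_h\in V_h$ with
\[
\tn z-z_h\tn\le Ck^{-2}\|Se\| .
\]

Both $Ee$ and $\overline z$ are outgoing, so Green's formula outside $B_R$ has no contribution from infinity. The formulas inside and outside $B_R$ read
\begin{align*}
(e,F)_\Omega&=a_0(e,z)-(e,\partial_\nu z)_\Gamma-(e,\partial_\nu z)_{\Gamma_R},\\
(Ee,F)_{\IR^d\setminus B_R}&=(e,\partial_\nu z)_{\Gamma_R}-\langle\mcT e,z\rangle_{\Gamma_R}.
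\end{align*}
Adding them, and using $z=0$ on $\Gamma$ and $A_h(e,z_h)=0$, we find
\[
\|Se\|^2=A_h(e,z-z_h)-\delta^2(Le,F)_U .
\]
Lemma~\ref{lem:cont} now gives
\begin{equation}\label{eq:dual}
\|Se\|\le Ck^{-2}\tn e\tn+\delta^2\|Le\|_U .
\end{equation}
The last term, which comes from the least squares form, is not multiplied by the norm of the solution operator.

\paragraph{Absorption.} Let $e_0=e-\ell e$. By \eqref{eq:lift}, $\|Se_0\|\le\|Se\|+\delta\|e\|_b$. Since $\nb k\delta=1/4$, \eqref{eq:dual} implies
\[
2\nb^2k^2\|Se_0\|^2\le Ck^{-2}\tn e\tn^2+\tfrac38\delta^2\|Le\|_U^2+\tfrac38\|e\|_b^2 .
\]
Inserting this in \eqref{eq:garding}, we obtain
\[
\re A_h(e,e)\ge c\|e_0\|_{1,k}^2+\tfrac18\delta^2\|Le\|_U^2+\tfrac58\|e\|_b^2-Ck^{-2}\tn e\tn^2 .
\]
By \eqref{eq:lift} we also have $\|e\|_{1,k}\le\|e_0\|_{1,k}+C\|e\|_b$. This proves \eqref{eq:coercive} for large $k$.

\paragraph{The Estimates.} If $e\in V_h$ solves the homogeneous discrete problem, then $A_h(e,e)=0$, and \eqref{eq:coercive} gives $e=0$. Hence \eqref{eq:method} is uniquely solvable. By \eqref{eq:galort}, we may apply \eqref{eq:coercive} to $e=u-u_h$. For every $v\in V_h$ this gives
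\[
c\tn e\tn^2\le|A_h(e,u-v)|\le C\tn e\tn\,\tn u-v\tn ,
\]
which is \eqref{eq:quasi}.

For an incident plane wave, $u$ satisfies $Lu=0$ in all of $\Omega_+$. The function $u-(1-\rho)u^I$ is outgoing and vanishes on $\Gamma$. Its source $-L((1-\rho)u^I)$ is supported in $\overline\Omega_2$ and has norm at most $Ck$. By \eqref{eq:poly}, $\|u\|_{\Omega_1}\le Ck^{M_0+1}$. Lemma~\ref{lem:interp} with $z=u$ and $F_0=0$, together with \eqref{eq:quasi}, gives \eqref{eq:plane}.
\end{proof}

\section{Sharpness of the Resolution Condition}\label{sec:sharp}

The first condition in \eqref{eq:res} cannot be relaxed to $\varepsilon=0$. When $n=1$ and there is no obstacle, the total field is the incident wave itself. At two points per wavelength or fewer, no function in $V_h$ is close to it.

\begin{prop}\label{prop:sharp}
Let $u=e^{ikx_1}$. Along any sequence with $k\to\infty$, $h\to0$, $kh\ge\pi$ and $2\le p\le k^{1/4}$,
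\[
\liminf\ \inf_{v\in V_h}\frac{\|u-v\|_\Omega}{\|u\|_\Omega}\ge\frac12 .
\]
\end{prop}

\begin{proof}
Fix a nonzero Gevrey function $\theta\in C_c^\infty(\Omega)$ with $\theta\ge0$ and $|\partial_1^j\theta|\le C^{j+1}j^{2j}$ for $j\ge1$. Let $k'=k-2\pi/h$, so that $|k'|\le k$, and define
\[
w=(ik)^{-p-1}\,\partial_1^{p+1}\big(\theta\,(e^{ikx_1}-e^{ik'x_1})\big).
\]
The function being differentiated vanishes when $x_1\in h\IZ$. For a spline $v$, the derivative $\partial_1^pv$ is constant in $x_1$ between these planes. Integrating by parts $p$ times therefore gives $(v,w)_\Omega=0$ for all $v\in V_h$.

By the Leibniz rule, uniformly in $\Omega$,
\[
w=\theta e^{ikx_1}-(k'/k)^{p+1}\theta e^{ik'x_1}+O(p^3/k).
\]
Hence $\|w\|_\Omega\le2\|\theta\|_\Omega+o(1)$. Since $k-k'\to\infty$, the Riemann--Lebesgue lemma gives $(u,w)_\Omega\to\int_\Omega\theta$. Consequently
\[
\|u-v\|_\Omega\ge\frac{|(u,w)_\Omega|}{\|w\|_\Omega}\ge\frac{\int_\Omega\theta}{2\|\theta\|_\Omega}-o(1),
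\]
uniformly in $v\in V_h$. Letting $\theta\to1$ in $L^2(\Omega)$ completes the proof.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have identified the resolution at which cut spline discretizations of smooth scattering problems become pollution free. The main points are as follows:
\begin{itemize}
\item Any fixed number of grid points per shortest wavelength above two suffices for quasi-optimality as $k\to\infty$, with a degree of order $\log k$. Two points do not suffice for an accurate solution.
\item The result covers smooth variable media and $C^\infty$ obstacles. In the presence of trapping, it holds for all large wavenumbers outside a set of arbitrarily small measure.
\item The least squares stabilized Nitsche form has explicit parameters that are independent of the degree and of the cut. It imposes the boundary condition without raising the resolution threshold.
\item The analysis assumes exact integration and the exact Dirichlet-to-Neumann map, and it does not give numerical values for $k_0$ or for the quasi-optimality constant. We have not addressed the conditioning of the B-spline basis, and we report no numerical experiments.
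\end{itemize}

\end{document}
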